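# High-Precision Approximation of Volume for Cubes Cut by Halfspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of approximating the volume of the unit cube cut by $k$ halfspaces. Exact computation is #P-hard already for $k=1$, the case of the knapsack polytope. Existing approximation schemes need time polynomial in $1/\varepsilon$ to achieve relative error $\varepsilon$. We give a deterministic algorithm, for rational constraints of arbitrary sign, that runs in time $N^{O(k)}\,2^{O(\sqrt{k\log(1/\varepsilon)})}$ on inputs of length $N$. Under the Exponential Time Hypothesis, the exponent $\sqrt{k\log(1/\varepsilon)}$ is optimal up to a constant factor that does not depend on $k$. We also show that, under the same hypothesis, a running time subpolynomial in $1/\varepsilon$ is impossible when $k$ is unrestricted.

## 1 Introduction

Volumes of polytopes arise whenever one asks for the probability that uniformly distributed quantities satisfy linear constraints. Examples include chance-constrained optimisation, project scheduling, and the verification of timed systems. The simplest hard case is the *knapsack polytope*, a cube cut by one halfspace. Dyer and Frieze [7] showed that computing its volume is #P-hard, so we cannot expect to obtain $L$ bits of the volume in time polynomial in $L$.

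This paper studies how the cost of approximating the volume depends on the precision. We are given the unit cube and $k$ further inequalities, and we must find the volume of their intersection with relative error $\varepsilon=2^{-L}$.

Early work on this problem used random walks. The algorithm of Dyer, Frieze and Kannan [8] applies to every convex body, but like other sampling methods it needs about $\varepsilon^{-2}$ samples. Deterministic schemes came later. Li and Shi [14] gave one for sums of independent random variables. Ando and Kijima [1] gave an $O(n^3/\varepsilon)$ time scheme for the knapsack polytope in dimension $n$, and extended it to a fixed number of constraints with non-negative coefficients. Gunluk [11] treats a fixed number of separable convex monotone constraints. In a different direction, Barvinok and Rudelson [3] approximate the volume of a section of the orthant of codimension $k$ within a factor of $2^{O(k)}$.

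All of the approximation schemes above take time $2^{\Omega(L)}$, while #P-hardness only rules out time polynomial in $L$. To the best of our knowledge, it was open where the true complexity lies between these bounds.

**Our contribution.** We determine the dependence on the precision for every fixed $k$. Our algorithm runs in time $N^{O(k)}2^{O(\sqrt{kL})}$, and it places no restriction on the signs of the coefficients. Under the Exponential Time Hypothesis (ETH), there is one constant $c>0$ such that time $N^{O(1)}2^{c\sqrt{kL}}$ is not achievable for any $k$. In particular, polynomial time gives $\Theta(\log^2N)$ correct bits, where earlier schemes gave $\Theta(\log N)$. Table 1 summarises the results.

| Technique | Constraints | Time |
|---|---|---|
| Random walks [8] | arbitrary | $N^{O(1)}2^{O(L)}$, randomised |
| Approximate convolution [1] | $k=1$ | $O(n^3\,2^{L})$ |
| Approximate convolution [1] | $k$, non-negative | $N^{O(k)}2^{O(kL)}$ |
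| **Theorem 1** | $k$, arbitrary signs | $N^{O(k)}2^{O(\sqrt{kL})}$ |
| **Theorem 2** (under ETH) | any fixed $k$ | not $N^{O(1)}2^{c\sqrt{kL}}$ |
| **Theorem 3** (under ETH) | unrestricted $k$ | not $N^{O(1)}2^{o(L)}$ |

*Table 1. The time needed for relative error $2^{-L}$.*

Our approach is to integrate a few layers of large variables exactly. Each layer adds one order of smoothness, but multiplies the cost of exact integration by $2^{O(k)}$. The other variables are then handled by a short Fourier series.

Several of our tools are standard. Exponential tilting is used for volumes by Barvinok and Hartigan [2] and in [3]. Exact integration uses the vertex formula of Brion [5] and Lawrence [13]. We choose frequencies from hyperbolic crosses, as is usual for functions of mixed smoothness [9]. The lower bound uses the rule for differentiating box splines [4], and it can be seen as a quantitative, $k$-dimensional form of the hardness proof in [7].

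## 2 Preliminaries

**Definition 1.** A *truncated cube* with $k$ constraints is a set $P=\{x\in[0,1]^n: Ax\le b\}$, where $A\in\mathbb Q^{k\times n}$ and $b\in\mathbb Q^k$. Given $P$ and an integer $L\ge1$, the *volume problem* is to compute a rational number that differs from $\operatorname{vol}P$ by at most $\varepsilon\operatorname{vol}P$, where $\varepsilon=2^{-L}$.

We write $N\ge\max(n,k,2)$ for the bit length of $(A,b)$. We set $S=N+L+S_0$, where $S_0$ is a sufficiently large absolute constant, and we write $\mathrm{poly}$ for $S^{O(1)}$. Hidden constants are absolute unless we say otherwise. The number of layers will be
$$s=\lceil\sqrt{L/k}\,\rceil+2,\qquad\text{so that}\qquad s\ge3\quad\text{and}\quad sk\le\sqrt{kL}+3k .$$

The symbols $U_1,U_2,\dots$ denote independent uniform random variables on $[0,1]$, and $e_1,\dots,e_k$ is the standard basis of $\mathbb R^k$. We use the Fourier transform $\hat h(\xi)=\int h(w)e^{-2\pi\mathrm i\,\xi\cdot w}dw$.

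**Volumes and densities.** It is convenient to work with a density instead of a volume. The following lemma shows that nothing is lost by doing so.

**Lemma 1.** *In time* poly *we can either find $\operatorname{vol}P$ exactly, or reduce to the case where $A$ has no zero row and compute vectors $v_1,\dots,v_m\in\mathbb Q^k$ and positive rationals $M,\zeta$ with the following properties. The sum $\sum_iU_iv_i$ has a continuous density $f$, and:*

1. *$(1-\varepsilon/4)\operatorname{vol}P\le M^kf(b)\le\operatorname{vol}P$, and $\operatorname{vol}P\ge2^{-\mathrm{poly}}$;*
2. *for each $j$, at least $sk$ of the vectors are equal to $\zeta e_j$;*
3. *there is a $\lambda^*\in[-1/\zeta,1/\zeta]^k$ such that $y=b$ maximises $e^{\lambda^*\cdot y}f(y)$.*

**Maximal bases.** A *maximal basis* of a finite spanning family of vectors in $\mathbb R^k$ is a choice of $k$ members whose matrix $G$ maximises $|\det G|$. By Cramer's rule,
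$$G^{-1}g\in[-1,1]^k\quad\text{for every member $g$ of the family.}\tag{1}$$
We find maximal bases by trying all subsets of size $k$.

**Hardness assumption.** We use ETH in the form given by the sparsification lemma [12]. There is a $\delta>0$ such that no deterministic algorithm decides satisfiability of 3-CNF formulas, with $\nu$ variables and clauses in total, in time $O(2^{\delta\nu})$.

## 3 Approximating the Volume of a Truncated Cube

In this section we show how to approximate $f(b)$. We begin with an informal account of the case $k=1$.

Suppose that $v_1\ge v_2\ge\dots\ge v_m>0$. The density of the first $s$ terms of $\sum_iU_iv_i$ is piecewise polynomial with at most $2^s$ pieces, so it can be handled exactly in time about $2^s$. Its Fourier transform decays like $|v_s\xi|^{-s}$. The remaining terms range over an interval of length at most $mv_s$. On that interval, about $m\,\varepsilon^{-1/s}$ frequencies therefore describe the density with error $\varepsilon$. The total cost is about $2^{s+L/s}$, which is smallest when $s=\sqrt L$.

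This outline leaves two problems. First, it controls only the additive error, whereas $f(b)$ may be exponentially small. We deal with this in Section 3.1. Second, in dimension $k$ a full grid of $\varepsilon^{-k/s}$ frequencies would give the exponent $k\sqrt L$. In Sections 3.2 and 3.3 we show that about $\varepsilon^{-1/s}$ frequencies still suffice. Section 3.4 gives the running time.

### 3.1 Additive Error and Relative Error

We tilt the variables so that $b$ becomes a typical value of the sum. For $\lambda\in\mathbb R^k$ we put $t_i=\lambda\cdot v_i$ and $\mu(t)=\int_0^1e^{tx}dx$. Let $X_1,\dots,X_m$ be independent, where $X_i$ has density $e^{t_ix}/\mu(t_i)$ on $[0,1]$. We define
$$\sigma_i=1/\max(1,|t_i|),\qquad g_i=\sigma_iv_i .$$
We set $o_i=1$ if $t_i>0$, and $o_i=0$ otherwise. The next lemma says that $X_i$ lives at scale $\sigma_i$ around $o_i$.

**Lemma 2.** *For every $i$:*

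1. *the maximum $d_i=\max(1,e^{t_i})/\mu(t_i)$ of the density of $X_i$ lies in $[1/\sigma_i,\,2/\sigma_i]$;*
2. *$|\mathbb E\,e^{\mathrm i\omega X_i}|\le5/(1+\sigma_i|\omega|)$ for all real $\omega$;*
3. *$\Pr(|X_i-o_i|>\sigma_iu)\le e^{-u}$ for all $u\ge1$.*

The sum $\sum_iX_iv_i$ has density $f_\lambda(y)=e^{\lambda\cdot y}f(y)/\prod_i\mu(t_i)$. Let $\Delta(\lambda)$ be the absolute determinant of a maximal basis of $g_1,\dots,g_m$. Then
$$f(b)=\Psi(\lambda)\,\varphi(\lambda),\quad\text{where}\quad\Psi(\lambda)=\frac{e^{-\lambda\cdot b}\prod_i\mu(t_i)}{\Delta(\lambda)}\quad\text{and}\quad\varphi(\lambda)=\Delta(\lambda)f_\lambda(b).\tag{2}$$
The factor $\Psi(\lambda)$ is explicit. We can choose $\lambda$ so that the other factor is not too small, and it then suffices to approximate that factor additively.

**Lemma 3.** *In time $S^{O(k)}$ we can compute a $\lambda\in\mathbb Q^k$ of bit length* poly *with $\varphi(\lambda)\ge S^{-O(k)}$.*

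For the rest of this section we fix this $\lambda$, and write $\Delta$, $\Psi$ and $\varphi$ without the argument.

### 3.2 Layers

We choose disjoint index sets $B_1,\dots,B_s$ greedily: $B_j$ is a maximal basis of those $g_i$ that have not yet been chosen. These vectors always span $\mathbb R^k$, by part 2 of Lemma 1. We call $B_j$ the $j$-th *layer*, and we write $G_j$ for its matrix. Thus $|\det G_1|=\Delta$.

Let $T=B_1\cup\dots\cup B_s$, and let $f_Y$ be the density of $Y=\sum_{i\in T}X_iv_i$. We measure the other variables in the coordinates of the last layer. To this end we put
$$q=S^3,\qquad D=4mq,\qquad W=DG_s,\qquad\Gamma_j=W^{-1}G_j,\qquad b'=b-\sum_{i\notin T}o_iv_i ,$$
and we define
$$R=W^{-1}\sum_{i\notin T}(X_i-o_i)v_i,\qquad h(w)=\Delta\,f_Y(b'-Ww).$$
Finally, for $x\in\mathbb R^k$ we write $\rho(x)=\prod_{l=1}^k(1+|x_l|)$. The following lemma shows that $R$ is essentially confined to a small cube, and that each layer contributes one factor to the decay of $\hat h$.

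**Lemma 4.** *The function $h$ is continuous, $0\le h\le2^k$, and $\varphi=\mathbb E\,h(R)$. We have $\Pr(\|R\|_\infty>1/4)\le me^{-q}$. Moreover, for all $\xi\in\mathbb R^k$,*
$$|\hat h(\xi)|\le5^{sk}\,|\det\Gamma_1|\prod_{j=1}^s\frac1{\rho(\Gamma_j^{\top}\xi)} .\tag{3}$$

### 3.3 Choosing the Frequencies

The right-hand side of (3) is small unless $\rho(\Gamma_j^\top\xi)$ is small for some layer. Let $c_1$ be a sufficiently large absolute integer constant, and put
$$Q=S^{c_1k}\,2^{\lceil\sqrt{kL}\rceil},\qquad\mathcal C=\{\xi\in\mathbb R^k:\ \rho(\Gamma_j^\top\xi)\le Q\text{ for some }2\le j\le s-1\}.$$
The set $\mathcal C$ is a union of skewed hyperbolic crosses. The greedy choice of layers ensures that few integer points lie near it: their number is about $Q$, rather than $Q^k$.

**Lemma 5.** *In time $Q\,S^{O(k)}$ we can list a set $\Omega\subset\mathbb Z^k$ that contains every integer point within $\ell_\infty$-distance $4q$ of $\mathcal C$. Moreover,*
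$$\int_{\mathbb R^k}|\hat h|\le5^{sk}S^{O(k)}\qquad\text{and}\qquad\int_{\mathbb R^k\setminus\mathcal C}|\hat h|\le5^{sk}S^{O(k)}Q^{-(s-2)} ,$$
*where the constants in the last two bounds do not depend on $c_1$.*

To pass from $\hat h$ to a Fourier series we multiply $h$ by a window. Let $\chi_0$ be the convolution of the indicator function of $[-\frac38,\frac38]$ with $q$ copies of the uniform density on $[-\frac1{8q},\frac1{8q}]$, and let $\chi(w)=\prod_l\chi_0(w_l)$. Then $0\le\chi\le1$, and $\chi=1$ on $[-\frac14,\frac14]^k$, and $\chi=0$ outside $(-\frac12,\frac12)^k$. We define
$$J(\eta)=\int_{[-1/2,1/2]^k}h(w)\,e^{-2\pi\mathrm i\,\eta\cdot w}\,dw ,$$
and our approximation to $\varphi$ is
$$\tilde\varphi=\sum_{\eta\in\Omega}\ \sum_{\substack{\eta'\in\mathbb Z^k\\ \|\eta'\|_\infty\le4q}}\hat\chi(\eta')\,J(\eta-\eta')\ \mathbb E\,e^{2\pi\mathrm i\,\eta\cdot R}.\tag{4}$$

**Lemma 6.** *If $c_1$ and $S_0$ are large enough, then $|\tilde\varphi-\varphi|\le\varepsilon\varphi/16$.*

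### 3.4 The Cost of the Approximation

The first and third factors in (4) have closed forms, the third because the $X_i$ are independent. The factor $J$ is the integral of an exponential over a truncated cube. That cube has dimension only $sk$, so we can afford to visit all of its vertices.

**Lemma 7.** *Let $P'\subseteq[0,1]^d$ be a truncated cube with $\ell$ constraints. Let $\theta$ be an affine function with coefficients in $\mathbb Q[\mathrm i]$ such that $\operatorname{Re}\theta\le0$ on $[0,1]^d$. We can compute $\int_{P'}e^{\theta(x)}dx$ with error $2^{-p}$ in time $2^{2d+\ell}$ times a polynomial in $p$ and the input length.*

The sum (4) has $Q\,S^{O(k)}$ terms, and each costs $2^{O(sk)}\,\mathrm{poly}$. This gives our main result.

**Theorem 1.** *The volume problem for truncated cubes with $k$ constraints can be solved deterministically in time $N^{O(k)}\,2^{O(\sqrt{kL})}$.*

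## 4 Lower Bounds and Conclusion

We now show that the exponent in Theorem 1 cannot be improved. The first step is to write a formula of size $\nu$ as a subset sum instance in $k$ dimensions, using numbers of only $O(\nu/k)$ bits.

**Lemma 8.** *Given $k$ and a 3-CNF formula with $\nu$ variables and clauses in total, we can compute in polynomial time vectors $a_1,\dots,a_n,z\in\mathbb Z_{\ge0}^k$, with $n\le4\nu$ even and all entries at most $6^{\lceil3\nu/k\rceil}$, such that the following holds. The formula is satisfiable if and only if $\sum_{i\in I}a_i=z$ for some $I\subseteq\{1,\dots,n\}$, and every such $I$ has $n/2$ elements.*

Differentiating a volume once in each direction $a_i$ leaves a signed sum over all subsets. Since there are only $k$ coordinates, this derivative can be written as a combination of polynomially many volumes. Its coefficients have about $n\cdot\nu/k$ bits, so a precision of $L=O(\nu^2/k)$ bits decides the formula.

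**Theorem 2.** *Assume ETH. There is a constant $c>0$ such that, for every fixed $k\ge1$, no deterministic algorithm solves the volume problem with $k$ constraints in time $N^{O(1)}2^{c\sqrt{kL}}$. The exponent of $N$ may depend on $k$. This holds even for non-negative integer matrices and additive error $2^{-L}$.*

Together, the two theorems determine the precision that is available in polynomial time.

**Corollary 1.** *For fixed $k$, relative error $2^{-C\log^2N}$ can be achieved in polynomial time for every constant $C$. Under ETH, relative error $2^{-\omega(\log^2N)}$ cannot.*

The expression $2^{\sqrt{kL}}$ becomes polynomial in $1/\varepsilon$ when $k$ is proportional to $L$. Our last result shows that a polynomial dependence is indeed necessary there.

**Theorem 3.** *Assume ETH. No deterministic algorithm solves the volume problem for all truncated cubes in time $N^{O(1)}2^{o(L)}$. This holds even for instances with $k\le L$.*

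For every fixed number of constraints, the dependence on the precision is therefore $2^{\Theta(\sqrt{kL})}$ under ETH, with constants that are independent of $k$. Our results do not show that the factor $N^{O(k)}$ is necessary. They are also asymptotic: we have not optimised the constants or implemented the algorithm.

## References

1. E. Ando and S. Kijima. An FPTAS for the volume computation of 0-1 knapsack polytopes based on approximate convolution. *Algorithmica*, 76(4):1245–1263, 2016.
2. A. Barvinok and J. A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. *Advances in Applied Mathematics*, 45(2):252–289, 2010.
3. A. Barvinok and M. Rudelson. A quick estimate for the volume of a polyhedron. *Israel Journal of Mathematics*, 2024.
4. C. de Boor, K. Höllig, and S. Riemenschneider. *Box Splines*. Springer, 1993.
5. M. Brion. Points entiers dans les polyèdres convexes. *Annales Scientifiques de l'École Normale Supérieure*, 21(4):653–663, 1988.
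6. H. Dell, T. Husfeldt, D. Marx, N. Taslaman, and M. Wahlén. Exponential time complexity of the permanent and the Tutte polynomial. *ACM Transactions on Algorithms*, 10(4), 2014.
7. M. E. Dyer and A. M. Frieze. On the complexity of computing the volume of a polyhedron. *SIAM Journal on Computing*, 17(5):967–974, 1988.
8. M. Dyer, A. Frieze, and R. Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. *Journal of the ACM*, 38(1):1–17, 1991.
9. D. Dũng, V. Temlyakov, and T. Ullrich. *Hyperbolic Cross Approximation*. Birkhäuser, 2018.
10. M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
11. K. Gunluk. Deterministic volume estimation of truncated hypercubes. Preprint, 2025.
12. R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63(4):512–530, 2001.
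13. J. Lawrence. Polytope volume computation. *Mathematics of Computation*, 57(195):259–271, 1991.
14. J. Li and T. Shi. A fully polynomial-time approximation scheme for approximating a sum of random variables. *Operations Research Letters*, 42(3):197–202, 2014.
15. A. Prékopa. On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum (Szeged)*, 34:335–343, 1973.

## A Proof of Lemma 1

A zero row of $A$ either makes $P$ empty or can be deleted. If no row remains, the volume is $1$. By linear programming we test whether some $x\in(0,1)^n$ satisfies $Ax<b$. If there is none, the volume is $0$. Otherwise the linear program gives such a point of bit length poly. Then $P$ contains a cube of side $2^{-\mathrm{poly}}$, so $\operatorname{vol}P\ge2^{-\mathrm{poly}}$.

Let $V(y)=\Pr(AU\le y)$, so that $V(b)=\operatorname{vol}P$. Each coordinate of $AU$ has density at most $2^{\mathrm{poly}}$, because its row has a non-zero entry. Hence $V$ is $2^{\mathrm{poly}}$-Lipschitz. We can therefore choose $\zeta=2^{-\mathrm{poly}}$ with $(sk+1)\zeta\le1$ such that
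$$V(y)\ge(1-\varepsilon/4)V(b)\quad\text{whenever}\quad\|y-b\|_\infty\le(sk+1)\zeta .\tag{5}$$

Put $M=\|b\|_\infty+\sum_{j,i}|A_{ji}|+2$. The vectors $v_i$ are the columns of $A$, together with $sk$ copies of $\zeta e_j$ and one copy of $Me_j$ for each $j$. Part 2 is immediate.

Let $Z_0$ be the sum $\sum_iU_iv_i$ without the $k$ vectors $Me_j$, and let $\mathbf 1$ be the all-ones vector. Then
$$f(y)=M^{-k}\Pr(y-M\mathbf 1\le Z_0\le y).$$
This function is continuous, since the coordinates of $Z_0$ have no atoms. If $\|y-b\|_\infty\le1$, then $y-M\mathbf 1\le Z_0$ always holds. For such $y$ we get
$$V(y-sk\zeta\mathbf 1)\le M^kf(y)\le V(y).$$
With (5), this proves part 1. It also shows that $f(y)\ge\frac34f(b)>0$ whenever $\|y-b\|_\infty\le\zeta$.

The density $f$ is log-concave, as it comes from a linear image of the uniform distribution on a cube [15]. So $\ln f$ has a supergradient $-\lambda^*$ at $b$, which means that
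$$\ln f(y)\le\ln f(b)-\lambda^*\cdot(y-b)\quad\text{for all }y.$$
Taking $y=b\pm\zeta e_j$ gives $\zeta|\lambda_j^*|\le\ln\frac43<1$. This proves part 3. ∎

## B Proof of Lemma 2

We drop the index $i$. We have $d=|t|/(1-e^{-|t|})$, with $d=1$ when $t=0$. This number lies between $\max(1,|t|)$ and $1+|t|$, which gives part 1.

The density is monotone on $[0,1]$, so its total variation on $\mathbb R$ is $2d$. Integration by parts gives $|\mathbb Ee^{\mathrm i\omega X}|\le2d/|\omega|\le4/(\sigma|\omega|)$. Part 2 follows because $\min(1,4/x)\le5/(1+x)$ for $x>0$.

If $|t|\le1$, then $\sigma u\ge1$ and the probability in part 3 is zero. Otherwise $|X-o|$ is an exponential variable of rate $1/\sigma$ conditioned to be at most $1$. This conditioning can only decrease its upper tail. ∎

## C Proof of Lemma 3

We first show that $\varphi(\lambda^*)$ is large. Take $\lambda=\lambda^*$, let $G$ be a maximal basis of the $g_i$, and put $u=\ln(2m)\ge1$. By Lemma 2, with probability at least $\frac12$ we have $|X_i-o_i|\le\sigma_iu$ for all $i$. In that case, (1) shows that $\sum_iX_iv_i$ lies in a fixed translate of $G[-mu,mu]^k$. This set has volume $(2mu)^k\Delta(\lambda^*)$. Since $b$ maximises $f_{\lambda^*}$, we obtain
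$$\varphi(\lambda^*)\ge\tfrac12(2mu)^{-k}.$$

By (2), it now suffices to find a $\lambda$ with $\Psi(\lambda)\le2^{O(k)}\Psi(\lambda^*)$. For each set $B$ of $k$ indices such that the matrix $V_B=(v_i)_{i\in B}$ is invertible, we define
$$\Theta_B(\lambda)=-\lambda\cdot b+\sum_{i\notin B}\ln\mu(t_i)+\sum_{i\in B}\max(0,t_i)-\ln|\det V_B| .$$
We have $\Delta(\lambda)=\max_B|\det V_B|\prod_{i\in B}\sigma_i$. Part 1 of Lemma 2 says that $\mu(t_i)/\sigma_i$ lies between $\frac12\max(1,e^{t_i})$ and $\max(1,e^{t_i})$. Therefore
$$2^{-k}\min_Be^{\Theta_B(\lambda)}\le\Psi(\lambda)\le\min_Be^{\Theta_B(\lambda)} .$$

The function $\ln\mu$ is convex and $1$-Lipschitz. So each $\Theta_B$ is convex and $2^{\mathrm{poly}}$-Lipschitz. It can be evaluated with error $2^{-p}$ in time polynomial in $S$, $p$ and the length of the argument. Such a function can be minimised over the box $[-1/\zeta,1/\zeta]^k$, within additive error $1$, in time poly by the ellipsoid method [10].

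We do this for each of the at most $m^k$ sets $B$. We then keep the best result, comparing values with error at most $1$. The resulting $\lambda$ satisfies $\Psi(\lambda)\le e^22^k\Psi(\lambda^*)$, so $\varphi(\lambda)\ge e^{-2}2^{-k}\varphi(\lambda^*)\ge S^{-O(k)}$. ∎

## D Proof of Lemma 4

By Lemma 2, the density of $\sum_{i\in B_1}X_iv_i$ is at most
$$\frac{\prod_{i\in B_1}(2/\sigma_i)}{|\det V_{B_1}|}=\frac{2^k}{\Delta}.$$
The density $f_Y$ is the convolution of this density with the densities of the other layers. So $f_Y$ is continuous, and $0\le h\le2^k$. Conditioning on the variables outside $T$ gives $f_\lambda(b)=\mathbb Ef_Y(b'-WR)$. This holds at the point $b$ itself, because both sides are continuous in $b$. Hence $\varphi=\mathbb Eh(R)$.

Every $g_i$ with $i\notin T$ was available when $B_s$ was chosen, so $\|G_s^{-1}g_i\|_\infty\le1$ by (1). We have
$$R=\frac1D\sum_{i\notin T}\frac{X_i-o_i}{\sigma_i}\,G_s^{-1}g_i .$$
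With probability at least $1-me^{-q}$, all the ratios $|X_i-o_i|/\sigma_i$ are at most $q$. In that case $\|R\|_\infty\le mq/D=\frac14$.

Finally, $\Delta/|\det W|=|\det\Gamma_1|$, so a change of variables gives
$$\hat h(\xi)=|\det\Gamma_1|\ \mathbb E\exp\big(-2\pi\mathrm i\,\xi\cdot W^{-1}(b'-Y)\big).$$
The expectation factorises over $i\in T$. By Lemma 2, the factor for $i$ has modulus at most $5/(1+2\pi|\xi\cdot W^{-1}g_i|)$. As $i$ ranges over $B_j$, the numbers $\xi\cdot W^{-1}g_i$ are the coordinates of $\Gamma_j^\top\xi$. This proves (3). ∎

## E Proof of Lemma 5

**The set $\Omega$.** For $2\le j\le s-1$, the columns of $G_s$ were available when $B_j$ was chosen. By (1), all entries of $\Gamma_j^{-1}=DG_j^{-1}G_s$ have absolute value at most $D$.

Let $\Omega$ be the set of integer points within $\ell_\infty$-distance $kD+4q$ of some point $\Gamma_j^{-\top}x$, where $2\le j\le s-1$, $x\in\mathbb Z^k$ and $\rho(x)\le Q$.

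Suppose that $\rho(\Gamma_j^\top\xi)\le Q$. Let $x$ be obtained from $\Gamma_j^\top\xi$ by rounding each coordinate towards zero. Then $\rho(x)\le Q$ and $\|\xi-\Gamma_j^{-\top}x\|_\infty\le kD$. So $\Omega$ contains all the required points.

The number of $k$-tuples of positive integers with product at most $Q$ is at most $Q(1+\ln Q)^{k-1}$. To see this, note that there are at most $Q/(n_1\cdots n_{k-1})$ choices for the last entry, and sum over the others. Taking signs into account, we obtain
$$|\Omega|\le s\,2^kQ(1+\ln Q)^{k-1}(2kD+8q+1)^k=Q\,S^{O(k)} .$$
Nested loops list the set in time of the same form.

**The integrals.** Note that $\Gamma_s^\top\xi=\xi/D$. Outside $\mathcal C$, each of the $s-2$ middle factors in (3) is at most $1/Q$, and everywhere it is at most $1$. So it suffices to show that
$$I=\int_{\mathbb R^k}\frac{|\det\Gamma_1|\,d\xi}{\rho(\Gamma_1^\top\xi)\,\rho(\xi/D)}\le S^{O(k)} .$$

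The matrix $\Gamma_1$ is rational and has bit length poly. Hence there is an $a=\mathrm{poly}$, with $a\ge1$, such that $x=\Gamma_1^\top\xi$ satisfies $\|x\|_\infty\le2^a\|\xi/D\|_\infty$. It follows that
$$\rho(\xi/D)\ge1+\|\xi/D\|_\infty\ge2^{-a}(1+\|x\|_\infty)\ge2^{-a}\rho(x)^{1/k}.$$
Since $\rho(\xi/D)\ge1$, we also have $\rho(\xi/D)\ge\rho(\xi/D)^{1/a}\ge\frac12\rho(x)^{1/(ak)}$. Substituting $x$ for $\xi$ gives
$$I\le2\Big(\int_{\mathbb R}(1+|u|)^{-1-1/(ak)}du\Big)^k=2(2ak)^k=S^{O(k)} .\qquad∎$$

## F Proof of Lemma 6

We begin with two estimates for the window. From the definition of $\chi_0$ we have
$$|\hat\chi_0(x)|\le\min\Big(1,\big(\tfrac{4q}{\pi|x|}\big)^q\Big).$$
So, for every real $x$,
$$\sum_{\eta\in\mathbb Z,\ |\eta-x|>4q}|\hat\chi_0(\eta-x)|\le2\pi^{-q}\Big(1+\frac{4q}{q-1}\Big)\le18\pi^{-q},$$
and the sum over all $\eta\in\mathbb Z$ is at most $10q$. Put $\tau=18k\pi^{-q}(10q)^{k-1}$. Then, for every $\xi\in\mathbb R^k$,
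$$\sum_{\eta\in\mathbb Z^k}|\hat\chi(\eta-\xi)|\le(10q)^k,\qquad\sum_{\eta\in\mathbb Z^k,\ \|\eta-\xi\|_\infty>4q}|\hat\chi(\eta-\xi)|\le\tau .\tag{6}$$

Let $H$ be the $\mathbb Z^k$-periodic function that agrees with $\chi h$ on $[-\frac12,\frac12]^k$. It is continuous, it takes values in $[0,2^k]$, and it agrees with $h$ on $[-\frac14,\frac14]^k$. We now bound three errors.

*Replacing $h$ by $H$.* By Lemma 4, we have $|\varphi-\mathbb EH(R)|\le2^kme^{-q}$.

*Truncating the series.* The Fourier coefficients of $H$ are
$$\gamma_\eta=\widehat{\chi h}(\eta)=\int\hat h(\xi)\,\hat\chi(\eta-\xi)\,d\xi .$$
They are absolutely summable, by Lemma 5 and (6). Hence $\mathbb EH(R)=\sum_\eta\gamma_\eta\,\mathbb Ee^{2\pi\mathrm i\,\eta\cdot R}$. If $\eta\notin\Omega$ and $\xi\in\mathcal C$, then $\|\eta-\xi\|_\infty>4q$. Splitting the integral into the parts inside and outside $\mathcal C$ gives
$$\sum_{\eta\notin\Omega}|\gamma_\eta|\le5^{sk}S^{O(k)}\big(\tau+(10q)^kQ^{-(s-2)}\big).$$

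*Truncating the window.* On $[-\frac12,\frac12]^k$, the function $\chi$ equals its Fourier series $\sum_{\eta'}\hat\chi(\eta')e^{2\pi\mathrm i\,\eta'\cdot w}$. Thus $\gamma_\eta=\sum_{\eta'}\hat\chi(\eta')J(\eta-\eta')$. Since $|J|\le2^k$, omitting the terms with $\|\eta'\|_\infty>4q$ changes $\gamma_\eta$ by at most $2^k\tau$.

Adding the three errors, we obtain
$$|\tilde\varphi-\varphi|\le\Big[2^kme^{-q}+5^{sk}S^{O(k)}\tau+2^k|\Omega|\tau\Big]+5^{sk}S^{O(k)}Q^{-(s-2)} .$$

Consider the last term. We have $5^{sk}\le125^{k(s-2)}$ because $s\ge3$. We also have $Q^{s-2}\ge S^{c_1k(s-2)}2^L$ because $s-2\ge\sqrt{L/k}$. So this term is at most $\varepsilon S^{-(c_1-O(1))k}$. By Lemma 3, we can fix $c_1$ so that it is at most $\varepsilon\varphi/32$.

Since $k,L\le S$ and $sk\le4S$, the bracket is at most $2^{O(S\log S)}e^{-S^3}$. On the other hand, $\varepsilon\varphi\ge2^{-O(S\log S)}$. So the bracket is also at most $\varepsilon\varphi/32$ once $S_0$ is large enough. ∎

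## G Proof of Lemma 7

In this proof, "short" means of bit length polynomial in $p$ and the input length. We use the following formula [5, 13]. Let $P'$ be a simple full-dimensional polytope in $\mathbb R^d$, and let $u_{v,1},\dots,u_{v,d}$ be the directions of the edges leaving the vertex $v$. Let $\theta(x)=\alpha\cdot x+\alpha_0$, where $\alpha\in\mathbb C^d$ and $\alpha\cdot u_{v,l}\ne0$ for all $v$ and $l$. Then
$$\int_{P'}e^{\theta(x)}dx=\sum_ve^{\theta(v)}\,\frac{|\det(u_{v,1},\dots,u_{v,d})|}{\prod_l(-\alpha\cdot u_{v,l})} .\tag{7}$$
Two small perturbations make the formula applicable. Both rely on the fact that a non-zero polynomial with short coefficients and polynomially bounded degree has no root in $(0,\delta_0]$, for some short $\delta_0>0$.

First we dispose of zero rows, and add $\delta_1^{\,j}$ to the right-hand side of the $j$-th constraint. Suppose that the constraints that are tight at some point have linearly dependent normals. A minimal dependence must involve one of the $\ell$ added constraints, because tight facets of the cube are independent. That dependence gives a non-trivial polynomial equation for $\delta_1$ with short coefficients. For a small enough short $\delta_1$ this is impossible. So the perturbed polytope is either empty, or simple and full-dimensional. Since $|e^\theta|\le1$, we can also choose $\delta_1$ so that the integral changes by at most $2^{-p-2}$.

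Next we add $\mathrm i(\delta_2,\delta_2^2,\dots,\delta_2^d)$ to $\alpha$. Each edge direction $u$ can be taken short, and $\alpha\cdot u$ becomes a non-zero polynomial in $\delta_2$. For a small enough short $\delta_2$, all these products are non-zero, and the integral changes by at most $2^{-p-2}$.

We find the vertices by trying all $\binom{2d+\ell}{d}\le2^{2d+\ell}$ sets of $d$ constraints. In each term of (7), the fraction is a short element of $\mathbb Q[\mathrm i]$, and the exponential has modulus at most $1$. It therefore suffices to compute each exponential to polynomially many bits. ∎

## H Proof of Theorem 1

We apply Lemmas 1 and 3, choose the layers, and list $\Omega$. We then evaluate the $Q\,S^{O(k)}$ terms of (4), each with error $2^{-\mathrm{poly}}$.

The factor $\hat\chi(\eta')$ is an explicit product of sines and rational powers of $\pi$. The factor $\mathbb Ee^{2\pi\mathrm i\,\eta\cdot R}$ is a product of terms of the form $d_i\int_0^1e^{(t_i+\mathrm i\omega)(x-o_i)}dx$. Both can be computed in time poly.

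For $x\in[0,1]^T$, put $w(x)=W^{-1}(b'-\sum_{i\in T}x_iv_i)$. The change of variables used in Appendix D gives
$$J(\eta)=|\det\Gamma_1|\prod_{i\in T}d_i\int_{P'}\exp\Big(\sum_{i\in T}t_i(x_i-o_i)-2\pi\mathrm i\,\eta\cdot w(x)\Big)dx ,$$
where $P'=\{x\in[0,1]^T:\|w(x)\|_\infty\le\frac12\}$. This is a truncated cube of dimension $sk$ with $2k$ constraints. The real part of the exponent is non-positive on the cube, and the factor in front of the integral is at most $2^{\mathrm{poly}}$. After replacing $\pi$ by a rational approximation with poly bits, Lemma 7 computes $J(\eta)$ to the required accuracy in time $2^{2sk+2k}\,\mathrm{poly}$.

By Lemma 6, the real part of the computed sum approximates $\varphi$ with relative error $\varepsilon/8$. We compute $\ln\Psi$ from (2) with additive error $\varepsilon/16$, and so obtain $\Psi$ with relative error $\varepsilon/8$. Its size causes no difficulty, because $\Psi=f(b)/\varphi$ lies between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. We output $M^k$ times the product of the two approximations. By Lemma 1, the relative error of this output is at most $\varepsilon$.

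The total time is $Q\,S^{O(k)}2^{O(sk)}=S^{O(k)}2^{O(\sqrt{kL})}$. Finally, $S^{O(k)}\le(NL)^{O(k)}$, and
$$L^k=k^k(L/k)^k\le N^k2^{2\sqrt{kL}},$$
since $\log_2x\le2\sqrt x$ for all $x>0$. This gives the claimed bound. ∎

## I Proof of Lemma 8

We introduce a pair of 0/1 unknowns for each variable, representing its two literals. We introduce two further pairs $(y,\bar y)$ and $(y',\bar y')$ for each clause. For each pair we require its sum to be $1$. For each clause we require the sum of its literals, $y$ and $y'$ to be $3$.

This system has $n\le4\nu$ unknowns and at most $3\nu$ equations. It is solvable exactly when the formula is satisfiable, and every solution has $n/2$ ones.

We divide the equations into $k$ groups of at most $\lceil3\nu/k\rceil$ equations each. Within a group, we treat the equations as the digits of a number in base $6$. No left-hand side exceeds $5$, so there are no carries. Each group thus becomes one equivalent equation. Its coefficients form one coordinate of the vectors $a_i$, and its right-hand side forms the same coordinate of $z$. ∎

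## J Proof of Theorem 2 and Corollary 1

Fix $k$, take the vectors given by Lemma 8, and put $K=n+2$. For a vector $\beta$ of $k$ positive integers, we define
$$V_\beta(y)=\Pr\Big(\sum_{i=1}^nU_i\,Ka_i+\sum_{j=1}^k\sum_{l=1}^{\beta_j}U_{jl}\,e_j\le y\Big),$$
where all the uniform variables are independent. This function is continuous. Its values are volumes of truncated cubes with $k$ constraints and non-negative integer matrices.

For a function $F$ on $\mathbb R^k$, let
$$\mathcal A_vF(y)=\int_0^1F(y-uv)\,du,\qquad\nabla_vF(y)=F(y)-F(y-v).$$
These operators commute with each other and with derivatives, and $\partial_v\mathcal A_v=\nabla_v$ in the sense of distributions. The function $V_\beta$ is obtained by applying $\prod_i\mathcal A_{Ka_i}\prod_j\mathcal A_{e_j}^{\beta_j}$ to the indicator function of the non-negative orthant.

Consider the polynomial
$$p(\xi)=\xi_1\cdots\xi_k\prod_{i=1}^n(Ka_i\cdot\xi)=\sum_\alpha p_\alpha\xi^\alpha .$$
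Every exponent $\alpha_j$ is at most $n+1=K-1$. We evaluate $p(\partial)V_{K\mathbf 1}$ in two ways, once in expanded form and once in factored form. This gives
$$\sum_\alpha p_\alpha\Big(\prod_j\nabla_{e_j}^{\alpha_j}\Big)V_{K\mathbf 1-\alpha}(y)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\,\psi\Big(y-K\sum_{i\in I}a_i\Big).\tag{8}$$
Here $\psi(y)=\prod_j\psi_K(y_j)$, and $\psi_K$ is the density of $U_1+\dots+U_K$. Both sides of (8) are continuous, so the identity holds at every point.

We take $y=Kz+\frac K2\mathbf 1$. The density $\psi_K$ vanishes outside $(0,K)$, so only the sets $I$ with $\sum_{i\in I}a_i=z$ contribute to the right-hand side. All of them have the same sign. Moreover, $\psi_K$ is symmetric and unimodal, so $\psi_K(K/2)\ge1/K$. Hence (8) is zero if the formula is unsatisfiable, and has absolute value at least $K^{-k}$ otherwise.

The left-hand side of (8) is a linear combination of at most $K^{2k}$ volumes, each with an input of length polynomial in $\nu$. The coefficients can be computed in polynomial time, and the sum of their absolute values is at most
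$$\Lambda=2^{n+k}\big(Kk\,6^{\lceil3\nu/k\rceil}\big)^n .$$
It therefore suffices to know each volume with additive error $2^{-L}$, where $L=\lceil\log_2(3\Lambda K^k)\rceil$. As volumes are at most $1$, relative error $2^{-L}$ is also enough.

We have $n\le4\nu$ and $12\log_26<32$. So $L\le32\nu^2/k+O(\nu\log\nu)$, where the hidden constant now depends on $k$. Thus $\sqrt{kL}\le6\nu$ for large $\nu$. An algorithm with running time $N^{O(1)}2^{c\sqrt{kL}}$ would decide the formula in time $\nu^{O(1)}2^{6c\nu}$. This contradicts ETH for $c=\delta/7$, which proves Theorem 2.

The first claim of Corollary 1 follows from Theorem 1. For the second, suppose that an algorithm achieves relative error $2^{-\omega(\log^2N)}$ in time $O(N^r)$. Given an instance and a large $L$, we append zero columns to $A$ until the length is at least $2^{(c/r)\sqrt{kL}}$. This does not change the volume. The algorithm then delivers at least $L$ bits in time $N^{O(1)}2^{c\sqrt{kL}}$. Bounded values of $L$ are covered by Theorem 1. This contradicts Theorem 2. ∎

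## K Proof of Theorem 3

We use the following result of Dell et al. [6]. Under the counting version of ETH, which ETH implies, the permanent of a matrix with entries in $\{-1,0,1\}$ and $m$ non-zero entries cannot be computed in time $2^{o(m)}$.

Let $B$ be such a matrix of order $n$, with $r_i$ non-zero entries in row $i$. We may assume that every $r_i\ge1$. Then $n\le m$ and $\prod_ir_i\le2^m$.

For $x\in[0,1]^n$, put $\xi=2x-\mathbf 1$. We define $2n$ affine functions of $x$, with values in $[-1,1]$, by
$$\ell_j=\xi_j,\qquad\ell_{n+i}=(B\xi)_i/r_i\qquad(1\le i,j\le n).$$
Let $x$ be uniform on the cube, and expand the product of the last $n$ functions. After multiplication by $\xi_1\cdots\xi_n$, a monomial has non-zero mean only if it contains every $\xi_j$ an odd number of times. Since it has degree $n$, it must contain each $\xi_j$ exactly once. Using $\mathbb E\xi_j^2=\frac13$, we obtain
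$$\mathbb E\prod_{e=1}^{2n}\ell_e=\frac{\operatorname{per}B}{3^n\prod_ir_i}.$$

For $t\in[1,2]$, consider the truncated cube
$$P_t=\{(x,y)\in[0,1]^{n}\times[0,1]^{2n}:\ 3y_e\le t+\ell_e(x)\text{ for }1\le e\le2n\}.$$
Since $0\le t+\ell_e\le3$, its volume is $F(t)=9^{-n}\,\mathbb E\prod_e(t+\ell_e)$. The function $F$ is a polynomial of degree $d=2n$, and
$$\operatorname{per}B=27^n\,F(0)\prod_ir_i .$$

We recover $F(0)$ by Lagrange interpolation from the nodes $t_j=1+j/d$, for $0\le j\le d$. The weight of $t_j$ has absolute value at most $(2d)^d/(j!\,(d-j)!)$. So the absolute values of the weights sum to at most $(4d)^d/d!\le(4e)^d$.

Hence there is an absolute constant $C\ge2$ such that the $d+1$ volumes, computed with $L=Cm$ bits, determine the integer $\operatorname{per}B$. These instances have $k=2n\le L$ constraints. An algorithm with running time $N^{O(1)}2^{o(L)}$ would therefore compute the permanent in time $2^{o(m)}$, which contradicts ETH. ∎
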